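\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\de}{\operatorname{def}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[Supermultiplicativity of $p$-deficiency and its converse]{Supermultiplicativity of $p$-deficiency for all subgroups of finite index, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnea and Schlage-Puchta proved that $\de\Delta\ge[\Gamma:\Delta]\de\Gamma$ for normal subgroups $\Delta$ of finite index, and asked whether positive $p$-deficiency passes to arbitrary subgroups of finite index. We prove the inequality for all subgroups of finite index, and we prove an exact converse. Every conjugation-invariant supermultiplicative real function on the subgroups of a finite group $Q$ is the $p$-deficiency function of a finitely generated group mapping onto $Q$. Such functions can be prescribed independently at finitely many primes. We also show that $\de\Delta/[\Gamma:\Delta]$ is at most the first $L^2$-Betti number of the largest residually finite quotient of $\Gamma$.
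\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. For a non-trivial element $r$ of a free group, let $\nu_p(r)$ be the largest $k$ such that $r$ is a $p^k$-th power. We call $p^{-\nu_p(r)}$ the \emph{weight} of $r$; the trivial word has weight $0$. For integers, $\nu_p$ is the usual valuation. For a presentation with $X$ finite, put
\[
\de\langle X\mid R\rangle=|X|-1-\sum_{r\in R}p^{-\nu_p(r)} .
\]
The \emph{$p$-deficiency} $\de\Gamma$ of a finitely generated group $\Gamma$ is the supremum of this quantity over all such presentations of $\Gamma$. The ordinary deficiency of a finitely presented group is $\operatorname{def}\Gamma=\max(|X|-|R|)$, so $\operatorname{def}\Gamma-1\le\de\Gamma$.

\subsection*{Previous results}
Schlage-Puchta \cite{SP} introduced $p$-deficiency and proved
\begin{equation}\label{eq:super}
\de\Delta\ge[\Gamma:\Delta]\,\de\Gamma
\end{equation}
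for normal subgroups of $p$-power index; see also \cite{BT,Er}. Barnea and Schlage-Puchta \cite{BSP} extended this to normal, and hence subnormal, subgroups of any finite index. To my knowledge this is the best result in the literature, and it is the form used in \cite{ZM}. Problem~1 of \cite{BSP} asks whether $\de\Gamma>0$ implies $\de\Delta>0$ for every subgroup $\Delta$ of finite index.

Exact values of $\de$ were computed in \cite{BSP} for free products of cyclic groups and for Fuchsian groups of non-negative $p$-deficiency. The realisation results that I know of concern one group at a time. For example, Gardam \cite{Ga} showed that every non-positive integer is the deficiency of a finite $p$-group.

In the opposite direction to \eqref{eq:super}, Zer\'on-Medina Laris \cite{ZM} bounded $\de\Delta/[\Gamma:\Delta]$ above by the rank gradient of $\Gamma$. Kar and Niblo \cite{KN} proved that $b_1^{(2)}(\Gamma)\ge|X|-1-\sum 1/m_i$ for an infinite group $\Gamma=\langle X\mid u_i^{m_i}\rangle$, provided that each $u_i$ has order exactly $m_i$ in $\Gamma$. The definition of $\de$ makes no such assumption.

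\subsection*{New results}
First, normality is unnecessary. This answers Problem~1 of \cite{BSP}.

\begin{main}\label{A}
Inequality \eqref{eq:super} holds for every subgroup $\Delta$ of finite index in a finitely generated group $\Gamma$.
\end{main}

Groups of non-negative $p$-deficiency have infinite pro-$p$ completion \cite[\S1]{BSP}. So if $\de\Gamma\ge0$, every subgroup of finite index has infinite pro-$p$ completion.

The proof of Theorem~\ref{A} is short. Our main result says that there is no further constraint, linear or otherwise, on the $p$-deficiencies of finitely many subgroups of finite index. There is also no constraint linking finitely many different primes.

Let $Q$ be a finite group and $\Sub(Q)$ its set of subgroups. Call $D\colon\Sub(Q)\to\R$ \emph{supermultiplicative} if it is constant on conjugacy classes and
\[
D(H)\ge[K:H]\,D(K)\qquad\text{whenever }H\le K\le Q .
\]
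Given an epimorphism $\Gamma\to Q$, write $\Gamma_K$ for the preimage of $K\le Q$.

\begin{main}\label{B}
Let $Q$ be a finite group, $\Pi$ a non-empty finite set of primes, and $D_p\colon\Sub(Q)\to\R$ a function for each $p\in\Pi$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a finitely generated group $\Gamma$ and an epimorphism $\Gamma\to Q$ such that $\de\Gamma_K=D_p(K)$ for all $K\le Q$ and all $p\in\Pi$.
\item[(ii)] Every $D_p$ is supermultiplicative.
\end{enumerate}
Moreover, let $D$ be a supermultiplicative function.
\begin{enumerate}
\item[(a)] If $D$ takes values in $\Z[1/p]$, there is a finitely presented group $\Gamma$ mapping onto $Q$ with $\de\Gamma_K=D(K)$ for all $K$.
\item[(b)] If $D$ takes values in $\Z$, there is a finitely presented group $\Gamma$ mapping onto $Q$ with $\operatorname{def}\Gamma_K-1=\de\Gamma_K=D(K)$ for all $K$ and all primes $p$.
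\end{enumerate}
\end{main}

Part (b) is also an exact converse to the classical Reidemeister--Schreier inequality for ordinary deficiency. The value $-\infty$ is dealt with at the end of Section~\ref{sec:A}.

Finally, we bound the growth in Theorem~\ref{A} from above.

\begin{main}\label{C}
Let $\Gamma$ be finitely generated, and let $\bar\Gamma$ be its image in either its profinite or its pro-$p$ completion. Then $\de\Gamma\le b_1^{(2)}(\bar\Gamma)$. In the profinite case, every subgroup $\Delta\le\Gamma$ of finite index satisfies
\[
\de\Gamma\ \le\ \frac{\de\Delta}{[\Gamma:\Delta]}\ \le\ b_1^{(2)}(\bar\Gamma).
\]
\end{main}

Thus the $p$-Euler characteristic $\chi_p(\Gamma)=-\sup_\Delta\de\Delta/[\Gamma:\Delta]$ of \cite{BSP} satisfies $-\chi_p(\Gamma)\le b_1^{(2)}(\Gamma)$ for residually finite $\Gamma$. If $\bar\Gamma$ is infinite, then $b_1^{(2)}(\bar\Gamma)$ is at most the rank gradient, and in the pro-$p$ case it is at most the mod-$p$ homology gradient (see \cite{EL}). So Theorem~\ref{C} strengthens the corresponding bounds in \cite{SP,ZM}. It also shows that the residually finite $p$-torsion groups of \cite{SP} have positive first $L^2$-Betti number. L\"uck and Osin \cite{LO} obtained groups with this property by a different construction.

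\subsection*{Method for Theorem~\ref{B}}
We build a group with one family of relations for each subgroup of $Q$. Many relations can be packed into one relator, and recovered from it by conjugating with stable letters. The cost of presenting $\Gamma_K$ is then a maximum over the families instead of a sum. Supermultiplicativity ensures that the family belonging to $K$ attains this maximum. A cohomological estimate shows that no presentation does better.

\section{Proof of Theorem~\ref{A}}\label{sec:A}

The argument is the familiar rewriting of power relators (compare \cite{OO,SP,BSP}), carried out one cycle at a time.

Let $\Gamma=\langle X\mid R\rangle=F/N$, let $n=[\Gamma:\Delta]$, and let $E\le F$ be the preimage of $\Delta$. Then $E$ is free of rank $n(|X|-1)+1$.

Let $r\in R$, and write $r=w^{p^k}$ with $k=\nu_p(r)$. Since $N$ is normal in $F$ and contained in $E$, the element $r$ acts trivially on $E\backslash F$. So the length of each $\langle w\rangle$-orbit $O\subseteq E\backslash F$ divides $p^k$. Choose a coset $Et_O\in O$. Then $t_Ow^{|O|}t_O^{-1}\in E$, and therefore
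\[
r_O:=t_Ort_O^{-1}=\bigl(t_Ow^{|O|}t_O^{-1}\bigr)^{p^k/|O|}
\]
has weight at most $|O|p^{-k}$ in $E$. The sum of these weights over all orbits is at most $np^{-k}$.

Every $f\in F$ has the form $et_Ow^j$ with $e\in E$, and then $frf^{-1}=er_Oe^{-1}$. Hence the elements $r_O$, for all $r$ and $O$, generate $N$ as a normal subgroup of $E$. The resulting presentation of $\Delta=E/N$ has $p$-deficiency at least $n\de\langle X\mid R\rangle$. Now take the supremum over presentations. \qed

\medskip
It follows that if one subgroup of finite index has $p$-deficiency greater than $-\infty$, then all do. Indeed, its normal core has a presentation of finite total weight, and this extends to a presentation of $\Gamma$ by adding finitely many generators and relators. So restricting to real values in Theorem~\ref{B} excludes only the constant function $-\infty$.

\section{A cohomological upper bound}

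The bound in this section is a weighted version of the classical estimate of deficiency by cohomology with coefficients (compare \cite{Sw}).

Let $\kk$ be a finite field of characteristic $p$, let $\Delta$ be a group, and let $M$ be a one-dimensional $\kk\Delta$-module. Write $h^i=\dim_\kk H^i$. For $k\ge0$ define the subspace
\[
U_k(\Delta,M)=\{\xi\in H^2(\Delta,M):\ \varphi^*\xi=0\text{ for all homomorphisms }\varphi\colon\Z/p^{k+1}\to\Delta\}.
\]
An extension $1\to N\to E\to\Delta\to1$ has a natural five-term exact sequence
\[
0\to H^1(\Delta,M)\to H^1(E,M)\to\Hom(N,M)^E\xrightarrow{\ \tg\ }H^2(\Delta,M)\to H^2(E,M).
\]

\begin{lem}\label{lem:test}
Let $\theta\in\Hom(N,M)^E$ and $q=p^{k+1}$. Then $\tg\theta\in U_k(\Delta,M)$ if and only if $\theta(g^q)=0$ for all $g\in E$ with $g^q\in N$.
\end{lem}

\begin{proof}
Each such $g$ defines a morphism from the extension $0\to q\Z\to\Z\to\Z/q\to0$ to the given one. Every homomorphism $\varphi\colon\Z/q\to\Delta$ arises in this way. Since $\kk^\times$ has no $p$-torsion, $\Z/q$ acts trivially on $M$. The restriction map $\Hom(\Z,M)\to\Hom(q\Z,M)$ is zero, so the transgression $\Hom(q\Z,M)\to H^2(\Z/q,M)$ is injective. By naturality, $\varphi^*\tg\theta=0$ if and only if $\theta(g^q)=0$.
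\end{proof}

Put $\mu_k=(1-1/p)p^{-k}$, so that $\sum_{k\ge j}\mu_k=p^{-j}$.

\begin{lem}\label{lem:upper}
If $\Delta$ is finitely generated, then
\[
\de\Delta\le\sum_{k\ge0}\mu_k\bigl(h^1(\Delta,M)-h^0(\Delta,M)-\dim U_k(\Delta,M)\bigr).
\]
\end{lem}

\begin{proof}
Let $\Delta=\langle X\mid R\rangle=E/N$ be a presentation of finite total weight. Let $\rho_k<\infty$ be the number of $r\in R$ with $\nu_p(r)\le k$. Since $E$ is free, $H^2(E,M)=0$ and $h^1(E,M)=|X|-1+h^0(\Delta,M)$. The five-term sequence gives
\[
\dim\tg^{-1}(U_k)=|X|-1+h^0(\Delta,M)-h^1(\Delta,M)+\dim U_k .
\]
An element of $\Hom(N,M)^E$ is determined by its values on $R$. By Lemma~\ref{lem:test}, an element of $\tg^{-1}(U_k)$ vanishes on every relator with $\nu_p(r)>k$. So the left side is at most $\rho_k$, and
\[
|X|-1-\rho_k\le h^1(\Delta,M)-h^0(\Delta,M)-\dim U_k .
\]
Multiply by $\mu_k$ and sum, using $\sum_k\mu_k=1$ and $\sum_k\mu_k\rho_k=\sum_{r\in R}p^{-\nu_p(r)}$.
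\end{proof}

\section{The construction}\label{sec:con}

\subsection{A family of words}
We use the convention $[g,h]=g^{-1}h^{-1}gh$. Let $A$ be the free group on $a_1,b_1,a_2,b_2$, and put $\bar a_s=b_s$ and $\bar b_s=a_s$ for $s=1,2$. For a generator $y$, let $\sigma_y$ be the automorphism of $A$ that sends $y$ to $\bar yy$ and fixes the other generators. Since $[ba,b]=[a,ab]=[a,b]$, each $\sigma_y$ fixes both $u=[a_1,b_1]$ and $v=[a_2,b_2]$. Hence it fixes each of the words
\[
w_i=uv^{100i+1}\,uv^{100i+2}\cdots uv^{100i+100}\in[A,A]\qquad(i\ge1).
\]
Let $W$ be the normal closure of all the $w_i$ in $A$.

\begin{lem}\label{lem:words}
The group $A/W$ is torsion-free, and $W/[W,A]$ is free abelian with basis the images of the $w_i$.
\end{lem}

\begin{proof}
The words $w_i^{\pm1}$ are cyclically reduced and consist of alternating $u$-blocks and $v$-blocks. The signed exponents of all the $v$-blocks are distinct. So no $w_i$ is a proper power or is conjugate to $w_j^{\pm1}$ with $j\neq i$. Also, a piece cannot contain a whole $v$-block together with a letter on each side of it. A piece of $w_i^{\pm1}$ therefore meets at most one $u$-block and two $v$-blocks, and has length at most $800i+804$. Since $|w_i|>40000i$, the presentation satisfies $C'(1/6)$.

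A $C'(1/6)$ presentation with no proper powers, and with no relator conjugate to another or to its inverse, has an aspherical presentation complex \cite{LS,CCH}. Thus $A/W$ is torsion-free, and $W/[W,W]$ is the free $\Z[A/W]$-module on the $w_i$. Its module of coinvariants is $W/[W,A]$.
\end{proof}

\subsection{The data}
Fix a finite group $Q$. The construction depends on:
\begin{itemize}
\item a non-empty finite $Q$-set $T$;
\item a set $I$ of positive integers and, for each $i\in I$, a $Q$-orbit $T_i\subseteq T$ and an integer $n_i\ge1$;
\item an integer $m\ge0$.
\end{itemize}

\subsection{Lattices}
Let $C=\langle\tau\rangle$ be cyclic of order $6$. The wreath product $G=C^T\rtimes Q$ acts on $\Omega=T\times C$. Write $\tau_x\in G$ for the generator of the copy of $C$ at $x\in T$. For $K\le Q$, put $G_K=C^T\rtimes K$.

The permutation module $\Z^\Omega$ is a direct sum of copies of $\Z C$ indexed by $T$. In the copy at $x$, let
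\[
e_x=(\tau^3-1)(\tau+1),\qquad E_x=\Z C\cdot e_x .
\]
Since $z^6-1=(z^3-1)(z+1)(z^2-z+1)$, the module $E_x$ is the kernel of $\tau^2-\tau+1$ on this copy, and $E_x\cong\Z[z]/(z^2-z+1)$. In particular,
\begin{equation}\label{eq:unit}
(\tau_x-1)e_x=\tau_x^2e_x .
\end{equation}
For $i\in I$, put $L_i=\bigoplus_{x\in T_i}E_x$. This is a $G$-submodule of $\Z^\Omega$, and $\Z^\Omega/L_i$ is torsion-free.

\subsection{The group}
Let $\Phi$ be the free product, and $P=A^\Omega$ the direct product, of copies of $A$ indexed by $\Omega$. Let $Y$ be the natural basis of $\Phi$, of size $d=24|T|$. For $\ell\in\Z^\Omega$, put
\[
w_i^{\,\ell}=\bigl(w_i^{\ell(\omega)}\bigr)_{\omega\in\Omega}\in P .
\]
For fixed $i$, the map $\ell\mapsto w_i^{\,\ell}$ is a homomorphism.

Let $F$ be the free group on the set $G\sqcup\{\sigma_y:y\in Y\}$, of rank $t=|G|+d$. It acts on $\Phi$ and on $P$ as follows. A basis element $g\in G$ permutes the factors. A basis element $\sigma_y$ acts as above on the factor containing $y$, and trivially on the other factors. Let $f\mapsto\bar f$ be the epimorphism $F\to G$ that sends each basis element $g\in G$ to itself and each $\sigma_y$ to $1$. Then
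\begin{equation}\label{eq:action}
f(w_i^{\,\ell})=w_i^{\,\bar f\ell}.
\end{equation}

Let $S$ be the normal closure in $P$ of $\{w_i^{\,n_i\ell}:i\in I,\ \ell\in L_i\}$. It is $F$-invariant by \eqref{eq:action}. Writing $\Fr_m$ for the free group of rank $m$, define
\[
B=P/S,\qquad \Lambda=B\rtimes F,\qquad\Gamma=\Lambda*\Fr_m .
\]
The group $\Gamma$ is finitely generated. It maps onto $Q$ through the projections $\Gamma\to\Lambda\to F\to G\to Q$.

For $K\le Q$, the preimage $F_K$ of $K$ in $F$ is free of rank $t_K$, where $t_K-1=(t-1)[Q:K]$. It contains all the basis elements $\sigma_y$ and $\tau_x$, and it maps onto $G_K$. We have
\[
\Lambda_K=B\rtimes F_K,\qquad\Gamma_K\cong\Lambda_K*\Fr_{m[Q:K]} .
\]
The second formula holds because, in the corresponding covering space, $m$ circles are attached at each lift of the base point. Finally, put
\[
\kappa=(d-1)(t-1).
\]
The integers $d$ and $\kappa$ depend only on $Q$ and $T$.

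\section{Computing the $p$-deficiency of $\Gamma_K$}

\begin{prop}\label{prop}
Let $p$ be a prime, let $K\le Q$, and let $x_0\in T$ be fixed by $K$. Put $J=\{j\in I:x_0\in T_j\}$, and $k_j=\nu_p(n_j)$ for $j\in J$. Assume:
\begin{enumerate}
\item[(H1)] at least $d^2$ elements $j\in J$ have $k_j=0$;
\item[(H2)] for each $K$-orbit $O\subseteq T$ there is an injection
\[
\{i\in I:O\subseteq T_i\}\longrightarrow O\times J
\]
such that $\nu_p(n_i)\ge k_j$ whenever $i\mapsto(x,j)$.
\end{enumerate}
Then
\begin{equation}\label{eq:value}
\de\Gamma_K=(m-\kappa)[Q:K]-\sum_{j\in J}p^{-k_j}.
\end{equation}
If $J$ is finite, then $\Gamma_K$ is finitely presented and $\operatorname{def}\Gamma_K-1\ge(m-\kappa)[Q:K]-|J|$.
\end{prop}

\subsection{Proof of the lower bound}
For $(x,j)\in T\times J$, let $i(x,j)$ be the index sent to $(x,j)$ in (H2), if there is one. For $j\in J$, put
\[
g_j=\prod_x w_{i(x,j)}^{\;p^{-k_j}n_{i(x,j)}e_x}\in P,
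\]
where the product is over those $x$ for which $i(x,j)$ is defined. The exponents are integral by (H2). The factor for $x$ is supported on $\{x\}\times C$. So the factors commute, and
\begin{equation}\label{eq:packed}
g_j^{\,p^{k_j}}=\prod_x w_{i(x,j)}^{\;n_{i(x,j)}e_x}\in S .
\end{equation}
Choose a lift $\tilde g_j\in\Phi$ of $g_j$ that is a product of copies of the words $w_i^{\pm1}$. Every $\sigma_y$ fixes $\tilde g_j$.

Consider the ordered pairs $(y,z)$ of elements of $Y$ lying in different copies of $A$. By (H1), we can assign to them distinct indices $j(y,z)\in J$ with $k_{j(y,z)}=0$. For $j\in J$, define
\[
r_j=\begin{cases}[y,z]\,\tilde g_j&\text{if }j=j(y,z),\\[2pt] \tilde g_j^{\,p^{k_j}}&\text{otherwise.}\end{cases}
\]
The word $r_j$ has weight at most $p^{-k_j}$, and its image in $P$ is the element \eqref{eq:packed}. Let $N$ be the smallest $F_K$-invariant normal subgroup of $\Phi$ containing all the $r_j$. We claim that $\Phi/N=B$.

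\emph{Recovering the commutators.} For $j=j(y,z)$, the subgroup $N$ contains
\[
\sigma_y(r_j)\,r_j^{-1}=[\bar yy,z]\,[y,z]^{-1}=y^{-1}[\bar y,z]\,y .
\]
As $(y,z)$ runs over all the pairs, so does $(\bar y,z)$. Hence $N$ contains the kernel of $\Phi\to P$. Let $S'$ be the image of $N$ in $P$. By \eqref{eq:packed}, $S'\le S$.

\emph{Recovering the other relations.} Fix $i\in I$. By \eqref{eq:action},
\[
L_i'=\{\ell\in\Z^\Omega:w_i^{\,n_i\ell}\in S'\}
\]
is a $G_K$-submodule. Let $O\subseteq T_i$ be a $K$-orbit, and let $(x,j)\in O\times J$ be the image of $i$ under the injection for $O$. The automorphism $\tau_x$ changes only the factor for $x$ in \eqref{eq:packed}. So $S'$ contains
\[
\tau_x\bigl(g_j^{\,p^{k_j}}\bigr)\,g_j^{-p^{k_j}}=w_i^{\,n_i(\tau_x-1)e_x}.
\]
By \eqref{eq:unit}, it follows that $E_x\subseteq L_i'$. Applying $K$, we get $E_{x'}\subseteq L_i'$ for all $x'\in O$. Since $O$ was arbitrary, $L_i\subseteq L_i'$. Thus $S'=S$, which proves the claim.

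The standard presentation of $\Phi\rtimes F_K$ has $d+t_K$ generators and $dt_K$ relators, and
\[
d+t_K-1-dt_K=-(d-1)(t_K-1)=-\kappa[Q:K].
\]
By the claim, adding the relators $r_j$ gives a presentation of $\Lambda_K$. Adding $m[Q:K]$ free generators then gives a presentation of $\Gamma_K$. This proves ``$\ge$'' in \eqref{eq:value}, and also the last assertion of the proposition.

\subsection{Proof of the upper bound}
Let $\kk=\mathbb F_{p^2}$, and choose $\lambda\in\kk$ with $\lambda^2-\lambda+1=0$. Then $\lambda^6=1$. Since $K$ fixes $x_0$, we can make $M=\kk$ a $G_K$-module by letting $\tau_{x_0}$ act as $\lambda$, while $K$ and all other $\tau_x$ act trivially. We regard $M$ as a module for $F_K$, $\Lambda_K$ and $\Gamma_K$ through the projections. The groups $B$ and $P$ act trivially. The map
\[
\psi\colon\bigoplus_{x\in T}E_x\to M,\qquad\sum_xf_x(\tau)e_x\mapsto f_{x_0}(\lambda)\qquad(f_x\in\Z[z])
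\]
is a well-defined $G_K$-homomorphism.

\emph{Step 1: classes in $H^2(B,M)$.} Let $\tilde P=(A/[W,A])^\Omega$. By Lemma~\ref{lem:words}, this group has a central subgroup
\[
Z=(W/[W,A])^\Omega=\bigoplus_{i\ge1}\Z^\Omega
\]
with $\tilde P/Z$ torsion-free. The image of $w_i^{\,\ell}$ is the element $\ell$ of the $i$-th summand. So the image of $S$ in $\tilde P$ is $\bigoplus_{i\in I}n_iL_i$.

For $s\in S$ and $i\in I$, write the $i$-th coordinate of the image of $s$ as $n_i\ell_i(s)$. Then $\ell_i\colon S\to L_i$ is a homomorphism that is invariant under conjugation by $P$. It is $F$-equivariant, as one checks on the normal generators of $S$ using \eqref{eq:action}.

For $j\in J$, put $\theta_j=\psi\circ\ell_j\in\Hom(S,M)^P$. These maps are $F_K$-equivariant. They are linearly independent, because $\theta_j(w_i^{\,n_ie_{x_0}})=\delta_{ij}$ for $i,j\in J$. Since $S\le[P,P]$, the transgression $\Hom(S,M)^P\to H^2(B,M)$ is injective, and by naturality it commutes with the action of $F_K$. Therefore the classes
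\[
\xi_j=\tg\theta_j\in H^2(B,M)^{F_K}\qquad(j\in J)
\]
are linearly independent.

\emph{Step 2: if $k_j\le k$, then $\xi_j\in U_k(B,M)$.} Let $g\in P$ satisfy $s:=g^{p^{k+1}}\in S$. Since $\tilde P/Z$ is torsion-free, the image of $g$ lies in $Z$. Let $\ell\in\Z^\Omega$ be its $j$-th coordinate. Then $p^{k+1}\ell=n_j\ell_j(s)\in L_j$. Since $\Z^\Omega/L_j$ is torsion-free, $\ell\in L_j$. Dividing by $p^{k_j}$ and applying $\psi$ gives
\[
(n_j/p^{k_j})\,\theta_j(s)=p^{k+1-k_j}\psi(\ell)=0 .
\]
The integer $n_j/p^{k_j}$ is prime to $p$, so $\theta_j(s)=0$. Now apply Lemma~\ref{lem:test}.

\emph{Step 3: passing to $\Lambda_K$.} Let $V=H^1(B,M)$. It has dimension $d$, because $S\le[P,P]$. Since $F_K$ is free, the Lyndon--Hochschild--Serre spectral sequence gives exact sequences
\begin{gather*}
0\to H^1(F_K,M)\to H^1(\Lambda_K,M)\to V^{F_K}\to0,\\
0\to H^1(F_K,V)\to H^2(\Lambda_K,M)\xrightarrow{\ \mathrm{res}\ }H^2(B,M)^{F_K}\to0 .
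\end{gather*}
The first sequence shows that
\[
h^1(\Lambda_K,M)-h^0(\Lambda_K,M)=t_K-1+h^0(F_K,V).
\]
Every homomorphism from a finite group to $\Lambda_K$ has image in $B$. Hence $U_k(\Lambda_K,M)=\mathrm{res}^{-1}U_k(B,M)$. The second sequence, with Steps 1 and 2, gives
\[
\dim U_k(\Lambda_K,M)\ge h^1(F_K,V)+\#\{j\in J:k_j\le k\}.
\]
Also $h^1(F_K,V)-h^0(F_K,V)=d(t_K-1)$. Combining these three facts,
\[
h^1(\Lambda_K,M)-h^0(\Lambda_K,M)-\dim U_k(\Lambda_K,M)\le-\kappa[Q:K]-\#\{j\in J:k_j\le k\}.
\]

\emph{Step 4: passing to $\Gamma_K$.} The number $h^1-h^0$ is the dimension of the space of $1$-cocycles minus one. So it increases by $m[Q:K]$ on passing from $\Lambda_K$ to $\Gamma_K=\Lambda_K*\Fr_{m[Q:K]}$. Inflation along the retraction $\Gamma_K\to\Lambda_K$ embeds $U_k(\Lambda_K,M)$ in $U_k(\Gamma_K,M)$. Lemma~\ref{lem:upper} now gives
\[
\de\Gamma_K\le(m-\kappa)[Q:K]-\sum_{k\ge0}\mu_k\,\#\{j\in J:k_j\le k\}.
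\]
The last sum equals $\sum_{j\in J}p^{-k_j}$. This completes the proof of Proposition~\ref{prop}. \qed

\section{Proof of Theorem~\ref{B}}

The implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{A}, since conjugate subgroups are isomorphic. For the converse we must choose the data of Section~\ref{sec:con}.

Call a function $\alpha\colon\Sub(Q)\to[0,\infty)$ \emph{admissible} if
\[
\alpha(H)\le|O|\,\alpha(K)\quad\text{for all }H,K\le Q\text{ and all $K$-orbits }O\subseteq Q/H .
\]
Put $\iota(H)=[Q:H]$.

\begin{lem}\label{lem:adm}
If $D$ is supermultiplicative, then $c\iota-D$ is admissible for all sufficiently large $c$. In particular, $\iota$ is admissible.
\end{lem}

\begin{proof}
Put $f=D/\iota$ and $b=\max|f|$, and let $c\ge3b$. Then $c\iota-D=(c-f)\iota$ is non-negative. Let $O$ be the $K$-orbit of $gH$, and put $H'=gHg^{-1}$. Then $|O|=[K:K\cap H']$, and the required inequality is equivalent to
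\[
c-f(H')\le[H':K\cap H']\,(c-f(K)).
\]
If $H'\le K$, this says that $f(H')\ge f(K)$, which is supermultiplicativity. Otherwise the index on the right is at least $2$, and the inequality follows from $c+b\le2(c-b)$. For the last assertion, take $D=0$.
\end{proof}

\begin{lem}\label{lem:digits}
For each prime $p$, every admissible function can be written as $\sum_{k\ge0}p^{-k}\alpha_k$, where each $\alpha_k$ is admissible and integer-valued.
\end{lem}

\begin{proof}
The admissible functions form a cone defined by finitely many linear inequalities with integer coefficients. By the Minkowski--Weyl theorem, this cone is generated by finitely many integer-valued functions. Write the given function as a non-negative real combination of these, and expand each coefficient in base $p$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(i)}]
Let
\[
T=\bigsqcup_{p\in\Pi}\ \bigsqcup_{H\le Q}\{p\}\times Q/H .
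\]
This fixes $d$ and $\kappa$. Choose an integer $c\ge0$ such that $c\iota-D_p$ is admissible for every $p\in\Pi$. Expand $c\iota-D_p$ as in Lemma~\ref{lem:digits}. Then add $d^2\iota$ to the coefficient with $k=0$, and $(p-1)\iota$ to each coefficient with $k\ge1$. We obtain
\begin{equation}\label{eq:expansion}
(c+d^2+1)\iota-D_p=\sum_{k\ge0}p^{-k}\alpha_{p,k},
\end{equation}
where the $\alpha_{p,k}$ are admissible and integer-valued, with $\alpha_{p,0}\ge d^2$ and $\alpha_{p,k}\ge1$ for all $k$.

Let $I$ be the set of all positive integers. Give each $i\in I$ a label $(p_i,H_i,k_i)\in\Pi\times\Sub(Q)\times\Z_{\ge0}$, in such a way that each triple $(p,H,k)$ is used exactly $\alpha_{p,k}(H)$ times. Put
\[
T_i=\{p_i\}\times Q/H_i,\qquad n_i=p_i^{k_i}\prod_{q\in\Pi\setminus\{p_i\}}q^{\,i},\qquad m=\kappa+c+d^2+1 .
\]
Let $\Gamma$ be the resulting group.

Fix $p\in\Pi$ and $K\le Q$. Let $x_0$ be the trivial coset in $\{p\}\times Q/K$; it is fixed by $K$. Then $J=\bigsqcup_kJ_k$, where $J_k$ is the set of indices labelled $(p,K,k)$. We have $|J_k|=\alpha_{p,k}(K)$, and $\nu_p(n_j)=k$ for $j\in J_k$. So (H1) holds.

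To check (H2), let $O$ be a $K$-orbit in $\{q\}\times Q/H$. The indices $i$ with $O\subseteq T_i$ are those with $(p_i,H_i)=(q,H)$.
\begin{itemize}
\item Suppose $q=p$. For each $k$, admissibility gives $\alpha_{p,k}(H)\le|O|\,|J_k|$. So the indices labelled $(p,H,k)$ inject into $O\times J_k$.
\item Suppose $q\ne p$. Then $\nu_p(n_i)=i$. Send $i$ to any element of the non-empty set $O\times J_i$.
\end{itemize}
In both cases we get an injection as required. Proposition~\ref{prop} and \eqref{eq:expansion} give
\[
\de\Gamma_K=(c+d^2+1)[Q:K]-\sum_{k\ge0}p^{-k}\alpha_{p,k}(K)=D_p(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
Take $\Pi=\{p\}$, and suppose that $p^kD$ is integer-valued. In place of \eqref{eq:expansion}, use the finite expansion
\[
(c+d^2)\iota-D=d^2\iota+p^{-k}\bigl(p^k(c\iota-D)\bigr),
\]
combining the two terms if $k=0$. Take $m=\kappa+c+d^2$, and let $I$ be a finite set of the required size. The case $q\ne p$ does not occur, so the proof above applies. Since $I$ is finite, $\Gamma$ is finitely presented. This proves (a).

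If $D$ is integer-valued, take $k=0$. Then all $n_i=1$, so (H1) and (H2) hold for every prime, and \eqref{eq:value} has the value $D(K)$ at every prime. The last assertion of Proposition~\ref{prop} gives
\[
D(K)\le\operatorname{def}\Gamma_K-1\le\de\Gamma_K=D(K).
\]
This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{C}}

We first produce large homology with coefficients in $\Z/p^n$, for every $n$. We then show that torsion cannot account for it. Kionke and Schesler \cite[\S3]{KS} use a similar comparison of free and torsion parts to bound $b_1^{(2)}$ from below. The notation in this section is independent of the preceding ones.

Let $\mathcal C$ be the class of finite groups or of finite $p$-groups, as appropriate. Take a presentation $\Gamma=\langle X\mid r_i\ (i\in I)\rangle=F/N$, where $r_i=w_i^{p^{k_i}}$ and $\omega=\sum_ip^{-k_i}<\infty$. We must show that $b_1^{(2)}(\bar\Gamma)\ge|X|-1-\omega$.

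Write $\bar\Gamma=F/\bar N$. Choose normal subgroups $E_1\ge E_2\ge\cdots$ of $F$ with $F/E_s\in\mathcal C$ and $\bigcap_sE_s=\bar N$. Put $m_s=[F:E_s]$.

\emph{Step 1: homology modulo $p^n$.} Fix $n\ge1$. The group $V_s=E_s/[E_s,E_s]E_s^{p^n}$ is a free $\Z/p^n$-module of rank $m_s(|X|-1)+1$. Let $R_s$ be the image of $N$ in $V_s$. The subgroup $N[E_s,E_s]E_s^{p^n}$ is normal in $F$ with quotient in $\mathcal C$, so it contains $\bar N$. Hence $R_s$ is also the image of $\bar N$.

The finite abelian $p$-group $R_s$ is generated by the images of the $F$-conjugates of the $r_i$. Let $o_{i,s}$ be the order of $w_i$ in $F/E_s$; it divides $p^{k_i}$. The subgroup $E_s\langle w_i\rangle$ fixes the image of $r_i$ in $V_s$. So the conjugates of $r_i$ have at most $m_s/o_{i,s}$ distinct images.

Let $I_0$ be the set of $i$ such that $w_i$ has order exactly $p^{k_i}$ in $\bar\Gamma$. Two kinds of relators can be omitted from the generating set of $R_s$.
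\begin{itemize}
\item If $i\notin I_0$, then $r_i$ is the $p$-th power of an element of $\bar N$. So its conjugates map into $pR_s$, the Frattini subgroup of $R_s$.
\item If $o_{i,s}\le p^{k_i-n}$, then $r_i\in E_s^{p^n}$. So its conjugates map to zero.
\end{itemize}
Thus $R_s$ is generated by at most $m_s\omega_s$ elements, where
\[
\omega_s=\sum_{i\in I_0,\ o_{i,s}>p^{k_i-n}}\frac1{o_{i,s}} .
\]
The term for $i\in I_0$ is at most $p^n\cdot p^{-k_i}$, and it equals $p^{-k_i}$ for all large $s$. By dominated convergence, $\lim_s\omega_s\le\omega$. Since $R_s$ has exponent dividing $p^n$,
\begin{equation}\label{eq:size}
\log_p|V_s/R_s|\ge n\,m_s\,(|X|-1-\omega_s).
\end{equation}

\emph{Step 2: bounding torsion.} Let $\Sigma$ be a finite set of non-trivial words in $\bar N$, and let $Y$ be the presentation complex of $\langle X\mid\Sigma\rangle$. Let $Y_s$ and $\bar Y_\Sigma$ be its regular covers with deck groups $F/E_s$ and $\bar\Gamma$. Since $\bar N$ maps into $R_s$, the group $H_1(Y_s;\Z)$ maps onto $V_s/R_s$.

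The torsion subgroup of $H_1(Y_s;\Z)$ is that of the cokernel of the cellular boundary matrix $\partial_2$ of $Y_s$. Its order divides any non-zero minor of maximal size. For each $\sigma\in\Sigma$, this matrix has $m_s$ columns, each of Euclidean norm at most the word length $|\sigma|$. By Hadamard's inequality, the torsion subgroup has order at most $c^{m_s}$, where $c=\prod_{\sigma\in\Sigma}|\sigma|$. Hence $|V_s/R_s|\le p^{nb_1(Y_s)}c^{m_s}$, and \eqref{eq:size} gives
\[
\frac{b_1(Y_s)}{m_s}\ge|X|-1-\omega_s-\frac{\log_pc}{n}.
\]

\emph{Step 3: limits.} L\"uck's approximation theorem \cite[Theorem~13.3]{Lu} applies to a free cocompact $\bar\Gamma$-CW-complex and a chain of finite-index normal subgroups with trivial intersection. It says that the normalised Betti numbers of the quotients converge to the $L^2$-Betti numbers. So the left side above tends to $b_1^{(2)}(\bar Y_\Sigma;\bar\Gamma)$. Letting $s\to\infty$ and then $n\to\infty$, we get
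\[
b_1^{(2)}(\bar Y_\Sigma;\bar\Gamma)\ge|X|-1-\omega .
\]

Now let $\Sigma$ increase to $\bar N\setminus\{1\}$. The complexes $\bar Y_\Sigma$ share a cocompact $1$-skeleton, and their union is simply connected. The von Neumann dimension of the image of $\partial_2$ is continuous under increasing unions \cite[Theorem~6.7]{Lu}. Therefore
\[
b_1^{(2)}(\bar\Gamma)=\inf_\Sigma b_1^{(2)}(\bar Y_\Sigma;\bar\Gamma)\ge|X|-1-\omega .
\]
This proves the first assertion.

In the profinite case, a subgroup $\Delta$ of finite index has the same finite residual as $\Gamma$. So $\bar\Delta$ is a subgroup of index $[\Gamma:\Delta]$ in $\bar\Gamma$. By the first assertion and the multiplicativity of $L^2$-Betti numbers,
\[
\de\Delta\le b_1^{(2)}(\bar\Delta)=[\Gamma:\Delta]\,b_1^{(2)}(\bar\Gamma).
\]
The remaining inequality is Theorem~\ref{A}. \qed

\end{document}
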